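\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\pf}{\medskip\noindent PROOF: }

\begin{document}
\title{Nondegenerate 3D conformal superintegrable systems in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kalnins, Kress, Miller and Post showed, by computer algebra, that a 3D second order conformal superintegrable system with nondegenerate potential is determined by the values of ten functions at one point, and that these values are arbitrary. We give a short proof by hand. The ten numbers form a cubic on $\C^3$, and every such cubic extends to a 5-dimensional Frobenius algebra. The potentials are the components of $X^{-2}$, where $X$ is the vector of pentaspherical coordinates and the power is taken in the algebra. The symmetries are Ermakov invariants. Uniqueness is a linear problem, and its solution also shows that four symmetries imply a fifth.
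\end{abstract}

\section{Introduction}

A Hamiltonian system in $n$ dimensions is second order superintegrable when it has $2n-1$ functionally independent constants of the motion that are quadratic in the momenta. On a conformally flat space one can absorb the energy and the conformal factor into the potential. What remains is a flat equation of Laplace type, $p\cdot p+V(x)=0$, whose symmetries need only be conserved on this hypersurface. For $n=3$ the nondegenerate potentials depend on five parameters. They solve a linear system of second order equations, in which the coefficients of the first derivatives reduce to ten functions.

The structure theorem for these systems is due to Kalnins, Kress, Miller and Post \cite[Theorem 4]{KKMP}. It says that the remaining coefficients, and the thirty first derivatives of the ten functions, are quadratic polynomials in the ten functions, and that these equations are compatible. Hence every point of $\C^{10}$ belongs to exactly one system, and classification becomes an orbit problem for the conformal group. The proof in \cite{KKMP} obtains an extra symmetry from the $5\Rightarrow6$ theorem of \cite{KKM}, and then treats some 150 integrability conditions with Maple. Capel and Kress \cite{CK} start from this theorem and determine the orbits.

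Kress, Sch\"obel and Vollmer \cite{KSV1,KSV2} developed a tensorial theory in all dimensions, for systems assumed to have the maximal number of linearly independent symmetries. By extensive tensor calculations they reduce the nonlinear integrability conditions to one algebraic condition of Weyl type on a cubic form, which is void for $n=3$. Vollmer \cite{V1,V2} found that Frobenius algebras govern such systems on spaces of constant curvature. In \cite{V2} he builds flat systems from $n$-dimensional algebras by a Neumann series, and reaches curved ones by a cone construction. That the equations for the potentials and Killing tensors are then integrable is taken from the earlier calculations.

Here we work in the opposite order. We first write down a system for each 10-tuple, so that no compatibility has to be checked. We then compare an arbitrary system with the explicit one that has the same 10-tuple at a point. All nonlinear terms cancel in the comparison, and four symmetries are enough to force agreement.

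Several ingredients are borrowed. The symmetric cubic, the role of the Weyl tensor and the link with Frobenius algebras come from \cite{KSV1,KSV2,V1,V2}. Pentaspherical coordinates go back to Darboux and B\^ocher \cite{Bocher} and are used in \cite{KKMP}. The conserved quantity is the classical one of Ermakov \cite{Ermakov}. To our knowledge the new points are the unital algebra on pentaspherical space, the resulting formulas for all potentials and symmetries, and the comparison argument. The proof uses no result of the papers just cited.

\section{The classical system and its canonical equations}

All functions are analytic on a small ball in $\C^3$. The dot product is bilinear, $p^2=p\cdot p$, and $p$ is null if $p^2=0$. Repeated indices are summed, and subscripts on $V$, $U$ and $X$ denote derivatives.

Let $\cH=p^2+V(x)$, and let a dot denote the derivative along the flow $\dot x=p$, $\dot p=-\frac12\nabla V$. A function $\cS=\cL+W(x)$, where $\cL=p\cdot K(x)p$ and $K$ is a symmetric matrix, is a {\it conformal symmetry} if $\dot\cS=(\omega\cdot p)\cH$ for some vector $\omega(x)$. Equivalently,
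\begin{equation}\label{killing}
(p\cdot\nabla)\cL=(\omega\cdot p)\,p^2,\qquad \nabla W=K\nabla V+V\omega .
\end{equation}
Symmetries that differ by $g(x)\cH$ or by a constant are identified. If $K=0$ then $\omega=0$ and $W$ is constant, so a symmetry is determined by the trace-free part of $K$.

The canonical equations of \cite{KKMP} are
\begin{equation}\label{canon}
V_{ij}=\delta_{ij}V_{11}+A^{ij}V_1+B^{ij}V_2+C^{ij}V_3+D^{ij}V,\qquad ij=22,33,12,13,23 .
\end{equation}
Points where the coefficients are analytic are called {\it regular}. By differentiating (\ref{canon}) one expresses every derivative of $V$ in terms of $V,V_1,V_2,V_3,V_{11}$. The solution space is a {\it nondegenerate potential} if these five quantities can be prescribed freely at each regular point, that is, if the integrability conditions of (\ref{canon}) hold identically. A symmetry of the potential is a matrix $K$ for which (\ref{killing}) can be solved for every member $V$. The potential is a {\it nondegenerate superintegrable system} if it has four symmetries that, for some member $V$, are functionally independent on $\cH=0$. These four then have linearly independent trace-free parts.

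\subsection{The ten functions as a cubic form}

Write (\ref{canon}) as $V_{ij}=T_{ijk}V_k+D^{ij}V+\delta_{ij}U$, with $U=V_{11}$ and $T_{11k}=D^{11}=0$. If $t_k$ is the coefficient of $U$ in $U_k$, then the coefficient of $U$ in $V_{ijk}$ is $T_{ijk}+\delta_{ij}t_k$. This tensor is therefore totally symmetric, and we call it $-3c_{ijk}$. After adding to $U$ a combination of $V$ and the $V_k$, we have
\begin{equation}\label{pot}
V_{ij}=-3c_{ijk}V_k+\tau_{ij}V+\delta_{ij}U,
\end{equation}
where $\tau$ is symmetric and trace-free, and $V,V_k,U$ are still free at each point. The tensors $c,\tau$ are unique, because $\delta_{ij}w_k$ is totally symmetric only for $w=0$. We have $D^{ij}=\tau_{ij}-\delta_{ij}\tau_{11}$, and the ten functions of \cite{KKMP} are linear coordinates on the space of cubics:
\begin{align*}
(A^{12},A^{13},A^{23},B^{12},B^{23})&=-3(c_{112},\,c_{113},\,c_{123},\,c_{122},\,c_{223}),\\
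(A^{22},A^{33})&=-3(c_{122}-c_{111},\ c_{133}-c_{111}),\\
(B^{22},B^{33},C^{33})&=-3(c_{222}-c_{112},\ c_{233}-c_{112},\ c_{333}-c_{113}).
\end{align*}
For a vector $u$ we write $c_u$ for the symmetric matrix with entries $c_{ijk}u_k$.

\subsection{The equations for the symmetries}

Let $K$ be a symmetry. Substitute (\ref{pot}) in $\partial_i\partial_jW=\partial_j\partial_iW$. The coefficient of $V_l$ gives
$$\partial_iK_{jl}-\partial_jK_{il}+\omega_j\delta_{il}-\omega_i\delta_{jl}=3(K_{jm}c_{mil}-K_{im}c_{mjl}).$$
Contract this with $p_jp_l$, and take the $p$-gradient of the first equation in (\ref{killing}). For null $p$ the results are
$$\nabla\cL-(p\cdot\nabla)Kp+(\omega\cdot p)p=3[c_p,K]p,\qquad \nabla\cL+2(p\cdot\nabla)Kp=2(\omega\cdot p)p .$$
Adding the second to twice the first, we obtain the {\it symmetry equations}
\begin{equation}\label{sym}
\nabla(p\cdot Kp)=2[c_p,K]p\qquad\text{for all null }p .
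\end{equation}
In components these are the fifteen first order equations for the symmetries in \cite{KKMP}. They involve only the trace-free part of $K$. A trace-free matrix is determined by its quadratic form on the null cone, so for trace-free $K$ they express each $\partial_iK$ bilinearly in $c$ and $K$. Thus a trace-free solution is determined by its value at one point. There are at most five linearly independent solutions, and they remain independent at every regular point.

\section{A superintegrable system for each cubic}

In this section $c$ is a given constant symmetric tensor.

\subsection{The algebra}

Let $\A=\C e\oplus\C^3\oplus\C f$, and let $e_1,e_2,e_3$ be the standard basis of $\C^3$. Extend the dot product to a symmetric form on $\A$ by taking $e,f$ null and orthogonal to $\C^3$, with $\ip{e,f}=1$. Put
\begin{equation}\label{P}
r_{jk}=c_{jlm}c_{klm}-c_{llm}c_{mjk},\qquad P=r-\tfrac14({\rm tr}\,r)I .
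\end{equation}

\begin{lemma}\label{algebra}
There is a commutative associative product on $\A$, with unit $e$, such that $\ip{ab,b'}=\ip{a,bb'}$ for all $a,b,b'\in\A$, and
$$uv=c_uv+(u\cdot Pv)\,e+(u\cdot v)\,f,\qquad u,v\in\C^3 .$$
\end{lemma}

\pf Let $q\in\C^3$, to be chosen below. For $u\in\C^3$ define a self-adjoint operator $M_u$ on $\A$ by
$$M_ue=u,\qquad M_uv=c_uv+(u\cdot Pv)e+(u\cdot v)f,\qquad M_uf=Pu+(q\cdot u)e .$$
We show that these operators commute for a suitable $q$. The commutator $R_{uv}=[M_u,M_v]$ is skew-adjoint and kills $e$. For $w,z\in\C^3$,
\begin{align*}
\ip{R_{uv}w,z}={}&z\cdot[c_u,c_v]w+(v\cdot Pw)(u\cdot z)+(v\cdot w)(u\cdot Pz)\\
&-(u\cdot Pw)(v\cdot z)-(u\cdot w)(v\cdot Pz).
\end{align*}
This has the symmetries of a curvature tensor. Its Ricci contraction, over $u$ and $z$, is $-r+P+({\rm tr}\,P)I=0$. In three dimensions a curvature tensor is determined by its Ricci contraction, so the tensor vanishes. Hence
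$$R_{uv}w=(\rho\cdot w)e,\qquad R_{uv}f=-\rho,$$
where $\rho=c_vPu-c_uPv+(u\times v)\times q$. As $\rho$ is skew in $u,v$, we can write $\rho=G(u\times v)$ for a $3\times3$ matrix $G$.

Now $\ip{[M_w,R_{uv}]z,z}=2(w\cdot z)(\rho\cdot z)$. The Jacobi identity for $M_{e_1},M_{e_2},M_{e_3}$ therefore gives $z\cdot Gz=0$, so $G$ is skew. The term $(u\times v)\times q$ contributes an arbitrary skew matrix to $G$. We choose $q$ so that $G=0$.

The $M_u$ and the identity now generate a commutative algebra of self-adjoint operators. Evaluation at $e$ maps it onto $\A$, since the image contains $e$, $\C^3$ and $M_{e_1}e_1$. By commutativity, an operator of this algebra that kills $e$ kills all of $\A$. So evaluation is bijective, and it carries the product to $\A$. Q.E.D.

\subsection{The potentials}

The pentaspherical vector of a point $x\in\C^3$ is
$$X=e+x-\tfrac12(x\cdot x)f,\qquad\text{with}\quad X_i=e_i-x_if,\quad X_{ij}=-\delta_{ij}f .$$
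It is invertible in $\A$ for $x$ near $0$. The frame $X,X_k,f$ has the same inner products as $e,e_k,f$, so every $b\in\A$ has the expansion
\begin{equation}\label{frame}
b=\ip{b,f}X+\ip{b,X_k}X_k+\ip{b,X}f .
\end{equation}
For a constant $a\in\A$ define
\begin{equation}\label{V}
V=\ip{a,X^{-2}} .
\end{equation}
With $b=aX^{-3}$ and $\mu=\ip{b,f}$ we have
$$V=\ip{b,X},\qquad V_i=-2\ip{b,X_i},\qquad V_{ij}=6\ip{b,X^{-1}X_iX_j}+2\mu\delta_{ij}.$$
Expanding $X^{-1}X_iX_j$ by (\ref{frame}), we find
$$V_{ij}=-3\ip{X^{-1}X_iX_j,X_k}V_k+6\ip{X^{-1}X_iX_j,f}V+8\mu\delta_{ij}.$$
At each point $b$ is arbitrary, and hence so are $V,V_k,\mu$. Thus (\ref{V}) is a nondegenerate potential. Its cubic is $\ip{X^{-1}X_iX_j,X_k}$, which equals the given $c_{ijk}$ at $x=0$. Use $\ip{e_ie_j,f}=P_{ij}$ and
$$\ip{e_ie_j,e_ke_l}=c_{ijm}c_{klm}+\delta_{ij}P_{kl}+\delta_{kl}P_{ij}$$
to read off $\tau$ and to differentiate the cubic. At $x=0$ this gives
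\begin{equation}\label{structure}
\begin{aligned}
\tau_{ij}&=6P_{ij}-2({\rm tr}\,P)\delta_{ij},\\
\partial_lc_{ijk}&=-c_{ijm}c_{klm}-\delta_{ij}P_{kl}-2\delta_{kl}P_{ij}-\delta_{il}P_{jk}-\delta_{jl}P_{ik}.
\end{aligned}
\end{equation}

\subsection{The symmetries}

Along the flow $\dot X=p_iX_i$ and $\dot p_i=\ip{b,X_i}$. Hence $\ddot X=\ip{b,X_i}X_i-p^2f$, and (\ref{frame}) turns this into
$$\ddot X+\mu X=aX^{-3}-\cH f .$$
On $\cH=0$ this is Ermakov's equation, with values in $\A$. For $u\in\C^3$ put
$$\alpha=\ip{u,X^2},\qquad \beta=\ip{u,X\dot X},\qquad \gamma=\ip{u,\dot X^2+aX^{-2}} .$$
Then
$$\dot\alpha=2\beta,\qquad \dot\beta=\gamma-\mu\alpha-\cH\ip{u,Xf},\qquad \dot\gamma=-2\mu\beta-2\cH\ip{u,\dot Xf}.$$
Therefore
\begin{equation}\label{S}
\cS_u=\beta^2-\alpha\gamma
\end{equation}
satisfies $\dot\cS_u=2(\alpha\ip{u,\dot Xf}-\beta\ip{u,Xf})\cH$. It is a second order conformal symmetry whose quadratic part does not depend on $a$. At $x=0$ we have $\alpha=0$ and $\cS_u=(u\cdot p)^2$. These squares span all quadratic forms, so the $\cS_u$ provide five independent trace-free solutions of (\ref{sym}).

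It remains to check functional independence. At $x=0$ we have $d\alpha=2u\cdot dx$, $d\beta=u\cdot\xi$ and $\gamma=u\cdot g$, where $\xi=dp+c_p\,dx$, $g=c_pp+a'$, and $a'$ is the $\C^3$-component of $a$. Thus
$$\tfrac12\,d\cS_u=(u\cdot p)(u\cdot\xi)-(u\cdot g)(u\cdot dx).$$
Fix $p\ne0$. Choose $a$ so that $g$ is not proportional to $p$ and $V(0)=\ip{a,e}=-p^2$. By unique factorization of polynomials in $u$, all the $d\cS_u$ vanish on a tangent vector only if $(dx,\xi)$ is a multiple of $(p,g)$. Their common kernel is therefore a line, and four of them are independent on the 5-dimensional hypersurface $\cH=0$. This persists when $a$ is perturbed, and the condition is algebraic, so it holds for generic $a$. We have proved the following.

\begin{lemma}\label{existence}
The potential (\ref{V}) is a nondegenerate superintegrable system with five linearly independent symmetries. At $x=0$ its cubic is $c$ and equations (\ref{structure}) hold.
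\end{lemma}

\begin{example}
For $c=0$ we have $uv=(u\cdot v)f$ and $X^{-2}=e-2x+4(x\cdot x)f$. This is the isotropic oscillator. Its member $V=0$ shows that independence on $\cH=0$ cannot be expected for every $a$.
\end{example}

In \cite{KKMP} the four symmetries and $\cH$ are also asked to be independent in the full phase space for every member $V$. This only concerns the choice of representatives. Let $\cS_h=\cS_{u_h}$ be the four symmetries above. They are linearly independent, so $u_1\times u_2\ne0$. Replace $\cS_3,\cS_4$ by $\cS_3+tx_1\cH$, $\cS_4+tx_2\cH$. Consider the Jacobian of the five functions with respect to $p_1,p_2,p_3,x_1,x_2$ at $x=0$. Its part of top degree in $p$ does not depend on $V$, and the coefficient of $t^2$ in that part is $\pm8(p^2)^2(u_1\cdot p)(u_2\cdot p)\det(p,u_1,u_2)\neq0$. So one value of $t$ serves for all $V$.

\section{Nondegenerate potentials with four symmetries}

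We need one fact from linear algebra.

\begin{lemma}\label{scalar}
Let $\cK$ be a space of trace-free symmetric $3\times3$ matrices with $\dim\cK\ge4$. For all $p\neq0$ outside at most two lines, a symmetric matrix $Y$ with $[Y,K]p=0$ for all $K\in\cK$ is scalar.
\end{lemma}

\pf Write $\hat v$ for the linear form defined by a vector $v$. Pair symmetric matrices with quadratic forms by $(K,\hat v\hat w)\mapsto v\cdot Kw$. Since $\cK+\C I$ has codimension at most one, its annihilator lies in $\C N$ for some quadratic form $N\ne0$. We exclude the $p$ for which $\hat p$ divides $N$. The hypothesis says that
$$\widehat{Yv}\,\hat p-\hat v\,\widehat{Yp}\in\C N\qquad\text{for all }v .$$
This linear function of $v$ has rank at most one, so it vanishes for some $v$ not proportional to $p$. Then $\hat p$ divides $\widehat{Yp}$, say $Yp=\lambda p$. Every form displayed is now divisible by $\hat p$, hence zero. Thus $Y=\lambda I$. Q.E.D.

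\begin{lemma}\label{rigid}
Consider a nondegenerate potential for which (\ref{sym}) has four linearly independent trace-free solutions. Then (\ref{structure}) holds at every regular point, with $P$ given by (\ref{P}).
\end{lemma}

\pf Translate the point to $0$. Mark with a tilde the system of Lemma \ref{existence} with $\tilde c(0)=c(0)$. We must show that $\tau=\tilde\tau$ and $\partial c=\partial\tilde c$ at $0$. Let $Z_u$ be the derivative of $c-\tilde c$ at $0$ in the direction $u$. It is a symmetric trilinear form, and we write $Z_u(v)$ for the matrix $Z_u(v,\cdot,\cdot)$.

Let $\cK$ be the space of values at $0$ of the trace-free solutions of (\ref{sym}). For such a solution $K$, let $\tilde K$ be the solution for the explicit system with the same value at $0$. By (\ref{sym}) their first derivatives also agree at $0$. Differentiating (\ref{sym}) and subtracting, we get $\partial_u\partial_v(\cL-\tilde\cL)=2v\cdot[Z_u(p),K]p$ at $0$. Hence, for null $p$ and $K\in\cK$,
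\begin{equation}\label{curl}
v\cdot[Z_u(p),K]p\quad\text{is symmetric in }u,v .
\end{equation}

Take $u=p$. The commutator of two symmetric matrices is skew, so $v\cdot[Z_p(p),K]p=p\cdot[Z_v(p),K]p=0$. By Lemma \ref{scalar} and continuity, $Z_p(p)$ is scalar for all null $p$. Its trace-free part is thus divisible by $p^2$. So $Z_p(p)=\sigma(p,p)I+p^2\Theta$ for all $p$, with $\sigma$ a symmetric bilinear form and $\Theta$ a trace-free symmetric matrix. Polarization gives
\begin{equation}\label{polar}
Z_u(p)+Z_p(u)=2\sigma(u,p)I+2(u\cdot p)\Theta .
\end{equation}

We claim that $\Theta=0$. For null $p$ the expression
$$v\cdot[Z_p(u),K]p=Z_p(u,v,Kp)-\sigma(p,p)\,u\cdot Kv$$
is symmetric in $u,v$. By (\ref{curl}) and (\ref{polar}), so is $(u\cdot p)\,v\cdot[\Theta,K]p$. Thus every null vector is an eigenvector of $[\Theta,K]$. This matrix is therefore scalar and, being skew, zero. By Lemma \ref{scalar} the trace-free matrix $\Theta$ is scalar, so $\Theta=0$.

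For orthonormal $u,v$, equation (\ref{polar}) now gives
$$\sigma(u,u)+\sigma(v,v)=Z_u(u,v,v)+Z_v(v,u,u)=u\cdot\bigl(Z_u(v)+Z_v(u)\bigr)v=0 .$$
Applied to the three pairs from an orthonormal basis, this shows that $\sigma(u,u)=0$ for every unit vector $u$. Hence $\sigma=0$. Then $Z_u(v,w,z)$ is skew in $u,v$ and symmetric in $v,w$, which forces $Z=0$.

Finally, by (\ref{pot}) the coefficient of $V_3$ in $\partial_3V_{12}=\partial_2V_{13}$ gives
$$\tau_{12}=3(\partial_3c_{123}-\partial_2c_{133})+9(c_{13m}c_{23m}-c_{12m}c_{33m}).$$
So $\tau_{12}=\tilde\tau_{12}$ at $0$, and this holds in every orthonormal frame. Therefore $\tau-\tilde\tau$ is scalar at $0$, hence zero. Q.E.D.

\medskip
We can now state the structure theorem. It contains Theorem 4 of \cite{KKMP}, as well as their Theorem 2 ($4\Rightarrow5$).

\begin{theorem}\label{main}
\begin{enumerate}
\item Let the values of $A^{12}$, $A^{13}$, $A^{22}$, $A^{23}$, $A^{33}$, $B^{12}$, $B^{22}$, $B^{23}$, $B^{33}$, $C^{33}$ at a point $x_0$ be chosen arbitrarily. There is exactly one nondegenerate superintegrable system, regular at $x_0$, with these values. With $x_0$ as origin its potentials are (\ref{V}). Its symmetries form a 5-dimensional space spanned by (\ref{S}).
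\item Every nondegenerate potential for which the symmetry equations (\ref{sym}) have four linearly independent trace-free solutions is one of these systems. In particular this is so if the integrability conditions of (\ref{sym}) hold identically.
\item For every such system the $D^{ij}$ and the thirty first derivatives of the ten functions are the quadratic polynomials given by (\ref{P}) and (\ref{structure}). The integrability conditions of these thirty equations hold identically.
\end{enumerate}
\end{theorem}

\pf Existence is Lemma \ref{existence}. Lemma \ref{rigid} applies to every potential as in part 2, and so to every nondegenerate superintegrable system. It gives (\ref{structure}) at all regular points. These equations determine the Taylor series of $c$ from $c(x_0)$, and then $\tau$ from $c$. So the potential has the same canonical equations as the explicit system with the same $c(x_0)$, and the two coincide. There are no further symmetries, as (\ref{sym}) has at most five independent trace-free solutions. This proves parts 1 and 2.

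The integrability conditions of the thirty equations are polynomials in $c$. They vanish at the initial value of any solution, and every cubic is such an initial value. Q.E.D.

\medskip
In the original variables, (\ref{structure}) gives for instance
\begin{align*}
D^{12}&=6r_{12}=\tfrac23\bigl(A^{23}(B^{23}-C^{33})+B^{33}(A^{33}-A^{22})-A^{12}B^{12}\bigr),\\
\partial_1A^{12}&=\tfrac13\bigl(A^{13}A^{23}-A^{12}A^{22}+2A^{12}B^{12}\bigr)+\tfrac32D^{12},
\end{align*}
in agreement with the formulas found by Maple in \cite{KKMP}.

\section{Consequences for classification}

For completeness we recall how the theorem leads to the orbit problem of \cite{KKMP}. The argument is the usual one for the St\"ackel transform \cite{BKM}.

Let $\cH'=p^2/\lambda+V'$ be a Helmholtz superintegrable system, where $V'$ runs through a nondegenerate potential containing the constants. Assume, as in \cite{KKMP}, that $\cH'$ and its four other symmetries have pointwise linearly independent quadratic parts. Then $\lambda V'$ is a nondegenerate potential, and these symmetries are conformal symmetries of $\lambda\cH'$. So $\lambda\cH'$ is one of the systems of Theorem \ref{main}.

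Conversely, take one of these systems and a nonvanishing member $\lambda$ of its potential, and put $\cH'=\cH/\lambda$. For a symmetry $\cS$, let $W_\lambda$ solve (\ref{killing}) with $V=\lambda$. On the level set $\cH'=E$ the function $\cS-W_\lambda\cH'$ equals the conformal symmetry $\cS-EW_\lambda$ of $\cH-E\lambda$, and the two flows agree up to reparametrization. So it is a true symmetry of $\cH'$, and $\cH'$ is superintegrable. Different choices of $\lambda$ are exactly the St\"ackel transforms of one another.

A conformal change of coordinates, followed by multiplication of $\cH$ by the conformal factor, preserves nondegeneracy and conformal symmetries. Every system can be translated so that $0$ is regular, and Theorem \ref{main} identifies the systems regular at $0$ with $\C^{10}$. Thus the conformal group acts on $\C^{10}$, the action being defined wherever the transformed system is again regular at $0$.

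\begin{corollary}
Up to conformal changes of coordinates, the St\"ackel equivalence classes of 3D conformally flat Helmholtz superintegrable systems with nondegenerate potential are in bijection with the orbits of the conformal group on $\C^{10}$.
\end{corollary}

The orbits themselves are determined in \cite{CK}.

\begin{thebibliography}{99}
\bibitem{Bocher} M.~B\^ocher, {\it \"Uber die Reihenentwickelungen der Potentialtheorie}, Teubner, Leipzig, 1894.
\bibitem{BKM} C.~P.~Boyer, E.~G.~Kalnins and W.~Miller, Jr., St\"ackel-equivalent integrable Hamiltonian systems, {\it SIAM J. Math. Anal.} {\bf 17} (1986), 778--797.
\bibitem{CK} J.~J.~Capel and J.~M.~Kress, Invariant classification of second-order conformally flat superintegrable systems, {\it J. Phys. A} {\bf 47} (2014), 495202; arXiv:1406.3136.
\bibitem{Ermakov} V.~P.~Ermakov, Second-order differential equations: conditions of complete integrability (1880); English translation in {\it Appl. Anal. Discrete Math.} {\bf 2} (2008), 123--145.
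\bibitem{KKM} E.~G.~Kalnins, J.~M.~Kress and W.~Miller, Jr., Second order superintegrable systems in conformally flat spaces. III. Three-dimensional classical structure theory, {\it J. Math. Phys.} {\bf 46} (2005), 103507.
\bibitem{KKMP} E.~G.~Kalnins, J.~M.~Kress, W.~Miller, Jr. and S.~Post, Laplace-type equations as conformal superintegrable systems, {\it Adv. in Appl. Math.} {\bf 46} (2011), 396--416; arXiv:0908.4316. Theorem numbers refer to the arXiv version.
\bibitem{KSV1} J.~Kress, K.~Sch\"obel and A.~Vollmer, An algebraic geometric foundation for a classification of superintegrable systems in arbitrary dimension, arXiv:1911.11925.
\bibitem{KSV2} J.~Kress, K.~Sch\"obel and A.~Vollmer, Algebraic conditions for conformal superintegrability in arbitrary dimension, arXiv:2006.15696.
\bibitem{V1} A.~Vollmer, Manifolds with a commutative and associative product structure that encodes superintegrable Hamiltonian systems, arXiv:2411.06418.
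\bibitem{V2} A.~Vollmer, Second-order superintegrable systems from semi-simple and nilpotent Frobenius structures, arXiv:2601.01978.
\end{thebibliography}

\end{document}
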